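\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Notation}[Definition]{Notation}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
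\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\tri}{\triangleright}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Harish-Chandra subalgebras in algebras of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Galois orders, and the Hopf Galois orders of Hartwig, are defined by an embedding into a skew monoid algebra or a smash product. This embedding provides them with a Harish-Chandra subalgebra. We prove a converse in characteristic zero: under polynomial growth, the subalgebra produces such an embedding.

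We show that
(1) a finitely generated domain of finite Gelfand-Kirillov dimension, with a Harish-Chandra subalgebra whose fraction field is finitely generated and is a maximal subfield of the quotient division ring, is birationally and up to matrices a crossed product of an algebra of differential operators by a virtually nilpotent group;
(2) the operator algebra generated by a function field and any finitely generated Hopf algebra of finite Gelfand-Kirillov dimension acting on it is Morita equivalent to one given by a group and a foliation;
(3) if a reduced Harish-Chandra subalgebra quantizes a flat conical integrable system with irreducible general fibers, then the ambient algebra is a Galois order for a lattice of translations, and its quotient division ring is the fixed ring of a finite group in a Weyl skew field;
(4) in the situation of (3), all fibers of simple Harish-Chandra modules are finite and non-empty.
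\end{abstract}

\maketitle

\section{Introduction}

Drozd, Futorny and Ovsienko \cite{DFO94} based their theory of Harish-Chandra modules on a single finiteness condition for a commutative subalgebra $\Ga$ of an algebra $A$: each bimodule $\Ga x\Ga$ is finitely generated on both sides. The motivating case is the Gelfand-Tsetlin subalgebra of $U(\mathfrak{gl}_n)$. There the Gelfand-Tsetlin formulas give additional structure. On a finite Galois cover of $\Spec\Ga$, the algebra acts by difference operators with rational coefficients.

This structure was made into the definition of a \emph{Galois order} in \cite{FO10}, and was used in \cite{FO14} to bound the number of simple modules over a character of $\Ga$. Principal Galois orders were singled out in \cite{Har20}, and Webster \cite{Web19} showed that they include the quantized Coulomb branches of \cite{BFN18}. To include differential operators, and with them all rational Cherednik algebras, Hartwig \cite{Har21} replaced the monoid of shifts by a coideal subalgebra of an arbitrary Hopf algebra. In each of these theories the embedding into a ring of operators is part of the input. Some extra hypothesis is needed to obtain one, since not every Harish-Chandra subalgebra comes from a Galois ring \cite{Sch23}. This raises two questions. How much of the framework of \cite{DFO94} do these constructions cover? And what do Hopf algebras contribute beyond groups and derivations?

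In this paper we answer both questions for algebras of finite Gelfand-Kirillov dimension in characteristic zero. In Section \ref{sec:settings} we introduce a \emph{setting} which covers two situations. One is that $A$ is a domain and $K=\Frac\Ga$ is a maximal subfield of its quotient division ring. The other is that $A$ consists of operators on $K$, as Hopf Galois orders do.

In Section \ref{sec:supports} we regard $K$-subbimodules as algebraic correspondences, and study the locally compact group that they generate. We show that products of these bimodules have no cancellation, so that polynomial growth passes from the algebra to the group. The theorem of Trofimov and Losert then gives a finitely generated field $L$, commensurable with $K$, on which all the correspondences become automorphisms.

Section \ref{sec:crossed} contains the main structure theorem (Theorem \ref{thm:main}). A matrix algebra over $A$ embeds in a crossed product $\CD*G$, where $\CD$ is an algebra of differential operators along a foliation of $L$, with coefficients in a central simple algebra, and $G\subset\Aut(L)$ is virtually nilpotent. When $A$ is a domain, the embedding is birational (Corollary \ref{cor:domain}). The closest earlier results that we know are in low dimension. For example, Bell and Smoktunowicz \cite{BS12} embed non-PI domains of dimension less than three with a nonzero locally nilpotent derivation into differential operators on a curve.

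Section \ref{sec:Hopf} treats the second question. Etingof and Walton proved that semisimple Hopf actions on commutative domains factor through groups \cite{EW14}, and that many non-semisimple ones do not \cite{EW15}. Theorem \ref{thm:Hopf} shows that the resulting \emph{algebra of operators} is nevertheless classical, for every finitely generated Hopf algebra of finite Gelfand-Kirillov dimension. It is Morita equivalent to $D_\Fg(L)\rtimes G$ for a foliation $\Fg$. Likewise, every finitely generated Hopf Galois order of finite Gelfand-Kirillov dimension over a function field embeds in matrices over $D(L)\rtimes G$.

In Section \ref{sec:integrable} we assume that $(A,\Ga)$ quantizes an integrable system, and that the bimodules $\Ga x\Ga$ are reduced. Theorem \ref{thm:Galois} then recovers the whole form of the Gelfand-Tsetlin formulas. The normalization of $\Ga$ is $\K[V]^W$ for a vector space $V$ and a finite group $W$, the shifts generate a lattice in $V$, and $A$ is a Galois order in the sense of \cite{FO10}, for a monomial action of $W$. If $\Ga$ is a polynomial ring, then $W$ must be a Weyl group.

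Finally, in Section \ref{sec:HC} we deduce that these algebras have finite, non-empty fibers of simple Harish-Chandra modules. Finiteness theorems of this kind are due to Ovsienko \cite{Ovs02} for $U(\mathfrak{gl}_n)$ and to Futorny and Ovsienko \cite{FO14} for Galois orders. The new point is that no formulas for the generators are assumed. We do not attempt to classify the simple modules.

\section{Settings}\label{sec:settings}

The ground field $\K$ is algebraically closed of characteristic zero. Algebras, fields, bimodules, automorphisms, derivations and unadorned tensor products are over $\K$. A domain $A$ of finite Gelfand-Kirillov dimension is an Ore domain, and $Q(A)$ denotes its quotient division ring.

\begin{Definition}
A commutative subalgebra $\Ga$ of an algebra $A$ is a \emph{Harish-Chandra subalgebra} \cite{DFO94} if $\Ga x\Ga$ is finitely generated as a left and as a right $\Ga$-module for all $x\in A$. We call it \emph{reduced} if in addition the annihilator of each $x\in A$ in $\Ga\otimes\Ga$ is a radical ideal. When $A$ is an Ore domain, we call $\Ga$ \emph{complete} if its centralizer in $Q(A)$ is $\Frac\Ga$.
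\end{Definition}

\begin{Definition}\label{def:setting}
A \emph{setting} is a triple $(K,R,E)$, where $K$ is a finitely generated field, $R$ is an algebra, and $E$ is a simple $K\otimes R$-module with $\End_{K\otimes R}(E)=K$. We put $\CE=\End_R(E)$, an algebra containing $K$.
\end{Definition}

\begin{Remark}\label{rem:density}
By the density theorem, $K\otimes R$ acts densely on the $K$-vector space $E$. Hence, for any field extension $K'$ of $K$, the $K'\otimes R$-module $K'\otimes_KE$ is simple with endomorphism ring $K'$.
\end{Remark}

\begin{Example}[Operator setting]
For any finitely generated field $K$, the triple $(K,\K,K)$ is a setting, with $\CE=\End_\K(K)$.
\end{Example}

\begin{Example}[Division setting]
If $K$ is a finitely generated subfield of a division algebra $Q$ and equals its own centralizer, then $(K,Q^{\mathrm{op}},Q)$ is a setting, with $\CE=Q$.
\end{Example}

\begin{Definition}
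A $K$-bimodule is \emph{finite} if it is finite-dimensional on both sides. A subalgebra $B\subset\CE$ has \emph{growth at most $d$} if $B=\bigcup_mM^m$ for a finite subbimodule $M\supset K$ such that the left and right dimensions of $M^m$ are $O(m^{d+\ep})$ for all $\ep>0$.
\end{Definition}

\begin{Lemma}\label{lem:GK}
Let $A\subset\CE$ be a finitely generated subalgebra with $\GK A<\infty$, and let $\Ga\subset A\cap K$ be a Harish-Chandra subalgebra of $A$ with fraction field $K$. Then $KA=AK$ is an algebra of growth at most $\GK A-\trdeg K$.
\end{Lemma}

\begin{proof}
For $x\in A$, the left $K$-space $Kx\Ga$ is finite-dimensional. Right multiplication by a nonzero element of $\Ga$ is injective on it, hence bijective. So $KxK=Kx\Ga$, and similarly $KxK=\Ga xK$.

Let $Z_0\ni1$ be a finite-dimensional generating subspace of $A$, and put $M=KZ_0K$. Choose a finite-dimensional $Z$ with $Z_0\subset Z\subset\Ga Z_0\Ga$ which spans $M$ on both sides and contains a transcendence basis of $K$, say with $n$ elements. Then $M^m=KZ^m=Z^mK$, so $\bigcup_mM^m=KA=AK$. The space $Z^m$ contains a left basis of $M^m$. Multiplying this basis by the monomials of degree at most $m$ in the transcendence basis gives
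$\dim_\K Z^{2m}\ge\binom{m+n}{n}\dim_KM^m$. The same holds on the right.
\end{proof}

\section{Supports of bimodules}\label{sec:supports}

\subsection{Generalities}

\begin{Notation}
Fix a setting $(K,R,E)$ and an algebraic closure $\bar K$ of $K$. With the topology of pointwise convergence, $\Aut(\bar K)$ is a totally disconnected locally compact group. Its compact open subgroups are the groups $\Gal(\bar K/F)$, where $F$ is a finitely generated subfield over which $\bar K$ is algebraic \cite[\S6.3]{Shi71}. Put $U=\Gal(\bar K/K)$, and let $|\cdot|$ be the left Haar measure with $|U|=1$. Every embedding $K\to\bar K$ extends to an element of $\Aut(\bar K)$.
\end{Notation}

\begin{Definition}
Let $M$ be a finite $K$-bimodule. Its \emph{support} $\Supp M$ is the set of $\si\in\Aut(\bar K)$ for which there is a nonzero $\varphi\in\bar K\otimes_KM$ with $\varphi a=\si(a)\varphi$ for all $a\in K$. We call $\varphi$ an \emph{eigenvector} for $\si$. The support of a union of finite bimodules is the union of their supports.
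\end{Definition}

The description of simple bimodules underlying the next lemma can be found in \cite{NP07}. For bimodules that split over a common finite extension, it is also in \cite{FO10}.

\begin{Lemma}\label{lem:supp}
Let $M$ and $M'$ be finite $K$-bimodules.
\begin{enumerate}[{\rm (i)}]
\item $\Supp M$ is a finite union of double cosets of $U$, and $|\Supp M|$ is at most the left dimension of $M$. Interchanging the left and right actions replaces $\Supp M$ by its inverse.
\item If $K'/K$ is finite, the $K'$-bimodule $K'\otimes_KM\otimes_KK'$ has the same support as $M$. If $K/K_0$ is finite and $U_0=\Gal(\bar K/K_0)$, the support of $M$ as a $K_0$-bimodule is $U_0(\Supp M)U_0$.
\item $\Supp(M\otimes_KM')\subset(\Supp M)(\Supp M')$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The module $M$ has finite length over the commutative ring $K\otimes K$. An automorphism $\si$ lies in $\Supp M$ iff the kernel of $a\otimes b\mapsto a\si(b)$ lies in the support of $M$ in the sense of commutative algebra. This kernel determines, and is determined by, $U\si U$. The corresponding composition factor is the field $K\si(K)$, whose left dimension is $[U:U\cap\si U\si^{-1}]=|U\si U|$. Interchanging the two actions turns it into $K\si^{-1}(K)$. This proves (i).

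Part (ii) says that supports pull back under extension of scalars and push forward under restriction along a finite map.

For (iii), triangularize the right action of $K$ on $\bar K\otimes_KM$. Each subquotient is $\bar K$ with $K$ acting on the right through some $\si\in\Supp M$. Its tensor product with $M'$ is the twist of $\bar K\otimes_KM'$ by $\si$, whose eigenvalues come from $\si\Supp M'$.
\end{proof}

Put $\bar E=\bar K\otimes_KE$. For a subbimodule $M\subset\CE$, we regard $\bar K\otimes_KM$ as a subspace of $\Hom_R(E,\bar E)$.

\begin{Lemma}\label{lem:no-cancel}
Let $M,M'\subset\CE$ be finite subbimodules.
\begin{enumerate}[{\rm (i)}]
\item For each $\si\in\Supp M$ there is a $\si$-semilinear, $R$-linear bijection of $\bar E$.
\item In the operator setting, $\si\in\Supp M$ iff $\si|_K\in\bar K\otimes_KM$.
\item $\Supp(MM')=(\Supp M)(\Supp M')$.
\end{enumerate}
\end{Lemma}

\begin{proof}
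(i) An eigenvector $\varphi$ for $\si$ extends to a nonzero $\si$-semilinear map $\bar\varphi:\bar E\to\bar E$, $c\otimes x\mapsto\si(c)\varphi(x)$. Its kernel and image are $\bar K\otimes R$-submodules, so it is bijective by Remark \ref{rem:density}.

(ii) Here the eigenvector equation reads $\varphi(a)=\si(a)\varphi(1)$.

(iii) One inclusion follows from Lemma \ref{lem:supp}(iii). For the other, let $\varphi=\sum_ic_i\otimes m_i$ and $\varphi'=\sum_jc_j'\otimes m_j'$ be eigenvectors for $\si$ and $\si'$. Then
\[
\bar\varphi\circ\varphi'=\sum_{i,j}\si(c_j')c_i\otimes m_im_j'\in\bar K\otimes_KMM'.
\]
This element is nonzero because $\bar\varphi$ is injective, and it is an eigenvector for $\si\si'$.
\end{proof}

\subsection{A compact open normal subgroup}

The support of an algebra is in general only a monoid, so we must pass from its growth to that of the group it generates. For discrete groups this is a theorem of Grigorchuk \cite{Gri88}. The proof below uses the averaging argument of Coulhon and Saloff-Coste \cite{CS93}.

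\begin{Lemma}\label{lem:monoid}
Let $S\ni1$ be a compact open subset of a locally compact group, and put $T=S\cup S^{-1}$. If $|S^m|$ and $|S^{-m}|$ are $O(m^{d+\ep})$ for all $\ep>0$, then so is $|T^m|$.
\end{Lemma}

\begin{proof}
Given $m\ge2$, let $n\ge1$ be least such that $|S^{n+1}|\le(1+\frac1{2m})|S^n|$. Since $|S^n|$ grows polynomially, $n$ exists. Moreover $(1+\frac1{2m})^{n-1}|S|\le|S^n|$, which gives $n=O(m\log m)$.

Put $Y=S^n$. The function $g\mapsto|gY\setminus Y|$ is subadditive and is unchanged by $g\mapsto g^{-1}$. It is at most $|Y|/2m$ on $S$, hence at most $|Y|/2$ on $T^m$. Therefore
\[
\tfrac12|Y|\,|T^m|\le\int|gY\cap Y|\,dg=\int_Y|yY^{-1}|\,dy=|Y|\,|Y^{-1}|.
\]
Thus $|T^m|\le2|S^{-n}|$.
\end{proof}

\begin{Theorem}[Trofimov \cite{Tro85}, Losert \cite{Los87}, Gromov \cite{Gro81}]\label{thm:TL}
A compactly generated, totally disconnected, locally compact group of polynomial growth has a compact open normal subgroup with finitely generated, virtually nilpotent quotient.
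\end{Theorem}

\begin{Proposition}\label{prp:N}
Let $B\subset\CE$ have growth at most $d$. Then $\Supp B$ is a monoid. The group $\Si$ that it generates has a compact open normal subgroup $N$ such that $G=\Si/N$ is finitely generated and virtually nilpotent, of growth degree at most $d$.
\end{Proposition}

\begin{proof}
Write $B=\bigcup_mM^m$ as in the definition, and put $S=\Supp M\supset U$. By Lemma \ref{lem:no-cancel}(iii), $\Supp M^m=S^m$. By Lemma \ref{lem:supp}(i), $|S^m|$ and $|S^{-m}|$ are bounded by the two dimensions of $M^m$. Now apply Lemma \ref{lem:monoid} and Theorem \ref{thm:TL}. The bound on the degree holds because $N\subset T^{m_0}$ for some $m_0$, so that the image of $T^m$ in $G$ has at most $|T^{m+m_0}|/|N|$ elements.
\end{proof}

\section{Differential crossed products}\label{sec:crossed}

Let $L$ be a finitely generated field. A \emph{foliation} of $L$ is an $L$-subspace $\Fg\subset\Der L$ closed under the bracket. Let $D(L)$ be the algebra of differential operators on $L$, and let $D_\Fg(L)$ be the subalgebra generated by $L$ and $\Fg$.

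\begin{Definition}
For an algebra $\CD\supset L$, put $\CD_{-1}=0$ and $\CD_m=\{x\in\CD\mid[x,L]\subset\CD_{m-1}\}$. We say that $\CD$ is \emph{differential over $L$} if $\CD=\bigcup_m\CD_m$ and $\CD_0$ is a finite-dimensional central simple $L$-algebra.

Let $G$ be a subgroup of $\Aut(L)$. A \emph{differential crossed product} is an algebra $\CD*G=\bigoplus_{\si\in G}\CD u_\si$, where $\CD$ is differential over $L$ and the $u_\si$ are units normalizing $\CD$, with $u_\si b=\si(b)u_\si$ for $b\in L$ and $u_\si u_\tau\in\CD_0u_{\si\tau}$.
\end{Definition}

The following lemma, a variant of a classical fact about differential operators, explains the name.

\begin{Lemma}\label{lem:diff}
If $\CD$ is differential over $L$, then $\gr\CD\cong\CD_0\otimes_L\Sym_L\Fg$ for a foliation $\Fg$. In particular, every subalgebra of $D(L)$ containing $L$ has the form $D_\Fg(L)$.
\end{Lemma}

\begin{proof}
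For $x\in\CD_m$, the iterated commutator $[\cdots[x,b_1],\ldots,b_m]\in\CD_0$ is symmetric in $b_1,\dots,b_m\in L$ and is a derivation in each of them. This gives the usual symbol map, an embedding of graded algebras $\gr\CD\to\CD_0\otimes_L\Sym_L(\Der L)$. Since $\CD_0$ is central simple, the image is $\CD_0\otimes_LZ$ for a graded subalgebra $Z$ of $\Sym_L(\Der L)$. Put $\Fg=Z_1$. Taking commutators in $\CD_1$ shows that $\Fg$ is a foliation, and clearly $\Sym_L\Fg\subset Z$.

Commutation with $b\in L$ acts on symbols as the partial derivative $\partial_{db}$. So $Z$ is stable under $\partial_\xi$ for all $\xi\in\Omega_{L/\K}$. Let $\xi$ annihilate $\Fg$. We show by induction on $m$ that $\partial_\xi Z_m=0$, the case $m\le1$ being clear. For $f\in Z_m$ with $m\ge2$ we have $\partial_\eta\partial_\xi f=\partial_\xi\partial_\eta f=0$ for all $\eta$, whence $\partial_\xi f=0$. It follows that $Z\subset\Sym_L\Fg$.
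\end{proof}

\begin{Notation}\label{not:L}
Let $B\subset\CE$ have growth at most $d$, and let $\Si,N,G$ be as in Proposition \ref{prp:N}. Put
\[
L=\bar K^N,\qquad K'=\bar K^{N\cap U}=KL,\qquad r=[K':K],\qquad s=[K':L].
\]
Then $K'/K$ is Galois, $r$ and $s$ are finite, and $G$ acts faithfully on $L$. Put $E'=K'\otimes_KE$. A $K$-basis of $K'$ identifies $\End_R(E')$ with $M_r(\CE)$, and we have $L\subset K'\subset M_r(K)\subset M_r(B)$.
\end{Notation}

\begin{Theorem}[Main structure theorem]\label{thm:main}
Let $(K,R,E)$ be a setting and let $B\subset\CE$ have growth at most $d$. With Notation \ref{not:L}, there is a differential crossed product $\CA=\CD*G$ over $L$ such that
\[
M_r(B)\subset\CA\subset M_r(\CE).
\]
The group $G$ is finitely generated and virtually nilpotent, of growth degree at most $d$. Moreover:
\begin{enumerate}[{\rm (i)}]
\item In the operator setting, $\CA=M_s\big(D(L)\rtimes G\big)$.
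\item If $N\subset U$, then $K'=L=\CD_0$, the group $W=\Gal(L/K)\subset G$ embeds in $\CA^\times$, and $B\subset e\CA e\subset\CE$, where $e$ is the symmetrizing idempotent of $W$.
\end{enumerate}
\end{Theorem}

\begin{proof}
For $\si\in G$, let $E'_\si$ be the $L\otimes R$-module $E'$ on which $b\in L$ acts as $\si(b)$. Put
\[
C_\si=\Hom_{L\otimes R}(E',E'_\si)=\{x\in M_r(\CE)\mid xb=\si(b)x\text{ for all }b\in L\}.
\]

\noindent\underline{Step 1}: $C_1$ is central simple over $L$, and each $C_\si$ contains a unit. We have
\[
\bar K\otimes_LE'_\si=\bigoplus_\tau\bar K\otimes_{\tau,K'}E',
\]
where $\tau$ runs over the $s$ embeddings $K'\to\bar K$ which extend $\si^{-1}$. Each $\tau$ is the restriction of an element of $\Si$, because $\Gal(\bar K/L)=N\subset\Si$. The automorphisms of $\bar K$ that admit a semilinear, $R$-linear bijection of $\bar E$ form a group, which contains $\Si$ by Lemma \ref{lem:no-cancel}(i). So each summand is isomorphic to $\bar E$ as a $\bar K\otimes R$-module.

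Since $E'$ is finitely generated over $L\otimes R$, the formation of $C_\si$ commutes with extension of scalars. By Remark \ref{rem:density},
\[
\bar K\otimes_LC_\si\cong\End_{\bar K\otimes R}(\bar E^s)=M_s(\bar K).
\]
For $\si=1$ this is an isomorphism of algebras, so $C_1$ is central simple. For any $\si$, the isomorphisms form a non-empty Zariski open subset of $\bar K\otimes_LC_\si$. As $L$ is infinite, this subset meets $C_\si$. Choose $u_\si$ in the intersection. It is bijective by faithful flatness.

\noindent\underline{Step 2}: Let $\CD\subset M_r(\CE)$ consist of the elements killed by a power of the ideal $(b\otimes1-1\otimes b\mid b\in L)$ of $L\otimes L$. By Step 1, $\CD$ is differential over $L$. The $u_\si$ normalize $\CD$, and $u_\si u_\tau\in C_1u_{\si\tau}$. The space $\CD u_\si$ consists of the elements killed by a power of the maximal ideal $(\si(b)\otimes1-1\otimes b\mid b\in L)$. These ideals are distinct, so $\CA=\sum_\si\CD u_\si$ is a direct sum, and is a differential crossed product.

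\noindent\underline{Step 3}: As a $K'$-bimodule, $M_r(B)\cong K'\otimes_KB\otimes_KK'$. By Lemma \ref{lem:supp}(ii), it is therefore a union of finite $L$-bimodules with support in $N(\Supp B)N\subset\Si$. Since $N$ is normal in $\Si$, such a bimodule is supported, as an $L\otimes L$-module, at the maximal ideals of Step 2. It is the sum of its primary components, so it lies in $\CA$.

For (i), choose an $L$-basis of $E'=K'$. Then $M_r(\CE)=M_s(\End_\K L)$ and $\CD=M_s(D(L))$, and we may take for $u_\si$ the coordinatewise action of $\si$. For (ii), we have $s=1$ and $W=U/N$. For $w\in W$ we may take $u_w=w\otimes1$, acting on $L\otimes_KE$. Then $eE'=E$, so $eM_r(\CE)e=\CE$ and $eM_r(B)e=B$.
\end{proof}

\begin{Corollary}\label{cor:domain}
Let $A$ be a finitely generated domain of finite Gelfand-Kirillov dimension, and let $\Ga$ be a complete Harish-Chandra subalgebra with finitely generated fraction field $K$. Then there are an integer $r$ and a differential crossed product $\CD*G$, over a field commensurable with $K$, such that
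\[
M_r(A)\subset\CD*G\subset M_r\big(Q(A)\big).
\]
Here $G$ is virtually nilpotent, of growth degree at most $\GK A-\trdeg K$.
\end{Corollary}

\begin{proof}
Apply Lemma \ref{lem:GK} and Theorem \ref{thm:main} in the division setting.
\end{proof}

The next two examples show that the growth hypothesis cannot be omitted, and that $L$ cannot always be chosen to contain $K$.

\begin{Example}
Let $K=\K(x)$, and let $A\subset\End_\K(K)$ be generated by $\Ga=\K[x]$ and $\phi:f(x)\mapsto f(x^2)$. Then $\Ga$ is a Harish-Chandra subalgebra. The bimodule $K\phi$ has left dimension one and right dimension two. In a differential crossed product, every finite $L$-subbimodule has equal left and right dimensions. So the conclusion of Theorem \ref{thm:main} fails for $B=KA$.
\end{Example}

\begin{Example}
Let $K=\K(y)$ and $z=y^2$. Let $A=M_2(\K[z]\rtimes\Z)$ act on $K=\K(z)\oplus\K(z)y$, with $\Z$ translating $z$ in each coordinate. Then $\K[y]$ is a Harish-Chandra subalgebra of $A$, and one may take $L=\K(z)$. The group $\Si$ moves $y$ to a square root of $z+m$ for every $m\in\Z$, so it preserves no finite extension of $K$.
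\end{Example}

\section{Hopf Galois orders}\label{sec:Hopf}

Let $\tilde\CH$ be a Hopf algebra with bijective antipode $S$, and let $\CH\subset\tilde\CH$ be a left coideal subalgebra. Let $K$ be a finitely generated field which is an $\tilde\CH$-module algebra, with action $\tri$. We write $K\CH$ for the image of $K\#\CH$ in $\End_\K(K)$. By \cite[\S3]{Har21}, $KC=CK$ for every left coideal $C$, and
\begin{equation}\label{eq:antipode}
b\,S(x)=S(x_{(1)})\,(x_{(2)}\tri b)\qquad\text{for }b\in K,\ x\in\tilde\CH.
\end{equation}
In \cite{Har21}, $K$ is the fraction field of a noetherian $\tilde\CH$-module algebra $\Ga$, and $K\#\CH$ acts faithfully. An \emph{$\CH$-Galois $\Ga$-order} is then a subalgebra $F\subset K\#\CH$ which contains and preserves $\Ga$ and satisfies $KF=K\#\CH$. It is shown there that $\Ga$ is a Harish-Chandra subalgebra of $F$.

\begin{Theorem}\label{thm:Hopf}
Suppose that either $\CH$, or some $\CH$-Galois $\Ga$-order, is finitely generated and of finite Gelfand-Kirillov dimension. Then there are a field $L$ commensurable with $K$, a finitely generated virtually nilpotent group $G\subset\Aut(L)$, and integers $r,s\ge1$ such that
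\[
M_r(K\CH)\subset M_s\big(D(L)\rtimes G\big).
\]
If $\CH=\tilde\CH$, then there is a $G$-stable foliation $\Fg$ of $L$ such that
\[
M_r(K\CH)=M_s\big(D_\Fg(L)\rtimes G\big).
\]
\end{Theorem}

\begin{proof}
Put $B=K\CH$. Under the first hypothesis, $\CH$ is generated by a finite-dimensional left coideal $C\ni1$, and $(KC)^m=KC^m=C^mK$. So $B$ has growth at most $\GK\CH$. Under the second, Lemma \ref{lem:GK} applies. In both cases Theorem \ref{thm:main}(i) gives the inclusion. Now assume $\CH=\tilde\CH$.

\noindent\underline{Step 1}: $\Supp B=\Si$. Let $C$ be a finite-dimensional subcoalgebra with basis $c_i$, and write $\Delta(c_i)=\sum_jc_j\otimes c_{ji}$ with $c_{ji}\in C$. The matrices $\rho(b)=(c_{ji}\tri b)$ define a representation of $K$. By \eqref{eq:antipode}, $S(C)K$ is a quotient of the right $K$-space $K^{\dim C}$ on which $K$ acts from the left by $\rho$. So if $\si^{-1}\in\Supp S(C)K$, then $\si|_K$ is an eigenvalue of $\rho$, by Lemma \ref{lem:supp}(i). It is thus a diagonal entry of a triangularization of $\rho$ over $\bar K$, and hence a $\bar K$-linear combination of the operators $c_{ji}$. By Lemma \ref{lem:no-cancel}(ii), $\si\in\Supp KC$. Since $S$ is bijective, the spaces $S(C)$ exhaust $\CH$. So the monoid $\Supp B$ is closed under inverses.

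\noindent\underline{Step 2}: By Lemma \ref{lem:supp}(ii), the $K'$-bimodule $M_r(B)\subset\End_\K(K')$ has support $\Si\supset N$. The space $\bar K\otimes_{K'}\End_L(K')=\Hom_L(K',\bar K)$ is spanned by the restrictions of the elements of $N$. So Lemma \ref{lem:no-cancel}(ii), applied to $K'$, shows that $M_r(B)$ contains $\End_L(K')=M_s(L)$. Hence $M_r(B)=M_s(B')$ for an algebra $B'$ with $L\subset B'\subset D(L)\rtimes G$.

The $L$-bimodule $B'$ again has support $\Si$. By Lemma \ref{lem:no-cancel}(ii), applied to $L$, it contains $G$. Being the sum of its primary components, $B'$ equals $(B'\cap D(L))\rtimes G$. By Lemma \ref{lem:diff}, $B'\cap D(L)=D_\Fg(L)$, and $\Fg$ is stable under conjugation by $G$.
\end{proof}

\section{Quantized integrable systems}\label{sec:integrable}

\subsection{Setting and definition}

\begin{Definition}\label{def:qis}
Let $A$ be an algebra with an exhaustive filtration $A_0\subset A_1\subset\cdots$ by finite-dimensional subspaces, such that $[A_i,A_j]\subset A_{i+j-p}$ for a fixed $p\ge1$. Let $\Ga$ be a commutative subalgebra, with the induced filtration. We call $(A,\Ga)$ a \emph{quantized integrable system of rank $n\ge1$} if
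\begin{enumerate}[{\rm (i)}]
\item $\gr A$ is a finitely generated domain of dimension $2n$, and its Poisson bracket of degree $-p$ is generically nondegenerate;
\item $\gr\Ga$ is finitely generated of dimension $n$, and $\gr A$ is flat over $\gr\Ga$;
\item $\Frac(\gr\Ga)$ is algebraically closed in $\Frac(\gr A)$.
\end{enumerate}
\end{Definition}

Condition (iii) says that the general fibers of $\Spec\gr A\to\Spec\gr\Ga$ are irreducible. Quantized Coulomb branches \cite{BFN18} whose grading is conical are examples.

For the rest of the paper, $(A,\Ga)$ is a quantized integrable system of rank $n$ in which $\Ga$ is a reduced Harish-Chandra subalgebra. Put $Q=Q(A)$, $K=\Frac\Ga$ and $B=KA$.

The filtration extends to a function $\deg:Q^\times\to\Z$ whose negative is a valuation. The symbol of $x\in Q^\times$ is a homogeneous element $\bar x$ of $\Frac(\gr A)$, and commutators induce the Poisson bracket on symbols. A flat, nonnegatively graded module over a connected graded algebra is free. So by (ii) there are $e_i\in A$ whose symbols form a basis of $\gr A$ over $\gr\Ga$. They form a left and a right $\Ga$-basis of $A$, and
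\begin{equation}\label{eq:orth}
\deg\sum_ic_ie_i=\max_i(\deg c_i+\deg e_i)\qquad\text{for }c_i\in K.
\end{equation}

\begin{Lemma}\label{lem:complete}
$\Ga$ is complete, and the center of $Q$ is $\K$.
\end{Lemma}

\begin{proof}
Let $y\in Q^\times$ commute with $\Ga$. Then $\bar y$ Poisson commutes with $\gr\Ga$. The differentials of $\gr\Ga$ generically span a Lagrangian subspace, so $\bar y$ is algebraic over $\Frac(\gr\Ga)$. By (iii), it is the symbol of an element of $K$. Subtracting this element and repeating, we find $a_j\in K$ with $\deg(y-a_j)\to-\infty$.

Write $y=xz^{-1}$, where $x=\sum x_ie_i$ and $z=\sum z_ie_i$ lie in $A$, and pick $i$ with $z_i\ne0$. Since $\deg(x-a_jz)\to-\infty$, \eqref{eq:orth} gives $\deg(x_i/z_i-a_j)\to-\infty$. Hence $y=x_i/z_i\in K$.

A nonzero central element has Poisson central symbol, which is a scalar by (i). Subtracting this scalar leaves a central element of negative degree, which must therefore be zero.
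\end{proof}

By Lemma \ref{lem:GK}, $B$ has growth at most $n$ in the division setting $(K,Q^{\mathrm{op}},Q)$. We use Notation \ref{not:L}. By an \emph{extension of $\deg$} to an algebraic extension of $K$ we mean the negative of a valuation extending $-\deg|_K$.

\subsection{The lattice of shifts}

\begin{Lemma}\label{lem:small}
For every extension $v$ of $\deg$ to $\bar K$, we have
\begin{equation}\label{eq:small}
v(\si(a)-a)<\deg a\qquad\text{for all }\si\in\Si,\ a\in K^\times.
\end{equation}
Furthermore, $\Si$ preserves the integral closure of $\Ga$ in $\bar K$, and $N\subset U$.
\end{Lemma}

\begin{proof}
Extend $v$ to $\bar K\otimes_KB$ by $v(\sum c_i\otimes e_i)=\max(v(c_i)+\deg e_i)$. Let $\varphi=\sum c_i\otimes e_i$ be an eigenvector for $\si\in\Supp B$. Then
\[
(\si(a)-a)\varphi=\sum_ic_i\otimes[e_i,a].
\]
By \eqref{eq:orth}, the right hand side has value less than $v(\varphi)+\deg a$. This is \eqref{eq:small} for $\si$. For $\ga\in\Ga$, the element $\si(\ga)$ is an eigenvalue of an endomorphism of a finitely generated $\Ga$-module $\Ga Z\Ga$, for some finite $Z\subset A$. So it is integral over $\Ga$. The same arguments for $A^{\mathrm{op}}$ give both conclusions for $\si^{-1}$.

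If $\si$ satisfies \eqref{eq:small} for all $v$, then each $v\circ\si$ is again an extension of $\deg$. The identity $\si\tau(a)-a=\si(\tau(a)-a)+(\si(a)-a)$ now shows that the set of such $\si$ is closed under products. This proves the first two assertions.

Let $K_0\subset K$ be the fixed field of the compact open subgroup $NU$. Averaging over $NU/U$ defines a projection $\pi:K\to K_0$. By \eqref{eq:small}, $\deg(\pi(a)-a)<\deg a$ for $a\ne0$, so $\pi$ is injective. Hence $K_0=K$ and $N\subset U$.
\end{proof}

Thus Theorem \ref{thm:main}(ii) applies, with $W=\Gal(L/K)$. Since $\Ga$ is reduced, $B$ is a semisimple $K$-bimodule, and so $M_r(B)$ is a semisimple $L$-bimodule. It therefore lies in the socle $L*G=\bigoplus_\si Lu_\si$ of $\CA$, and
\begin{equation}\label{eq:spherical}
B\subset e(L*G)e.
\end{equation}
Let $\La$ be the integral closure of $\Ga$ in $L$. It is finite over $\Ga$ and stable under $G$. Fix an extension $v$ of $\deg$ to $L$, with associated graded ring $\gr L$, and consider the subgroup
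\[
X=\{\si\in G\mid v(\si(b)-b)<v(b)\text{ for all }b\in L^\times\}.
\]

\begin{Lemma}\label{lem:lattice}
We have $G=X\rtimes W$ and $X\cong\Z^n$. There is an identification of $\Spec\La$ with $V=\K\otimes_\Z X$ under which $X$ acts by translations and $W$ acts linearly.
\end{Lemma}

\begin{proof}
\underline{Step 1}: $G=XW$. Let $W_v\subset W$ be the decomposition group of $v$. Its order is the rank of $\gr L$ over $\gr K$. It acts faithfully on $\gr L$, since there is no wild inertia in residue characteristic zero. Hence every automorphism of $\gr L$ over $\gr K$ comes from $W_v$.

Let $\si\in G$. By Lemma \ref{lem:small}, $v\circ\si$ extends $\deg$, and $W$ is transitive on the extensions. So after multiplying $\si$ on the right by an element of $W$, we may assume $v\circ\si=v$. By \eqref{eq:small}, $\si$ is then trivial on $\gr K$. Thus $\si\in XW_v$.

\noindent\underline{Step 2}: $X$ is unipotent and normal. Let $\delta$ be the maximum of the finitely many extensions of $\deg$ to $L$. It is $G$-invariant. Choose a $K$-basis $b_1,\dots,b_r\in\La$ of $L$ and a nonzero $\ga\in\Ga$ with $\ga\Tr_{L/K}(\La)\subset\Ga$. The map $b\mapsto(\ga\Tr_{L/K}(bb_i))_i$ embeds $\La_m=\{b\in\La\mid\delta(b)\le m\}$ into $A_{m+c}^{\oplus r}$, for a constant $c$. So $\La_m$ is finite-dimensional and $G$-stable.

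Take $m$ so large that $\La_m$ generates $\La$. Then $G\subset\GL(\La_m)$, and its Zariski closure acts algebraically on $\Spec\La$. For $\si\in X$, the operator $\si-1$ strictly lowers $v$, which takes finitely many values on $\La_m$. So $\si$ is unipotent. The closure $\mathbf X$ of $X$ is therefore unipotent, hence connected and torsion-free. By Step 1 it is the identity component of the closure of $G$. As $\mathbf X\cap W=1$, we get $X=G\cap\mathbf X$ and $G=X\rtimes W$.

\noindent\underline{Step 3}: By \eqref{eq:spherical}, the subfield $L^G\subset K$ is central in $Q$. So $L^G=\K$ by Lemma \ref{lem:complete}, and then also $L^X=\K$. By Rosenlicht's theorem, $\mathbf X$ has a dense orbit in $\Spec\La$. Orbits of unipotent groups on affine varieties are closed, so the action is transitive.

Let $h$ be the Hirsch length of the finitely generated, torsion-free nilpotent group $X$, and let $d$ be its growth degree. Then
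\[
n\le\dim\mathbf X\le h\le d\le n.
\]
The second inequality follows from a subnormal series with cyclic factors, and the last from Theorem \ref{thm:main}. The third follows from the Bass-Guivarc'h formula \cite{Bas72}, and is an equality only if $X$ is abelian. Hence $X\cong\Z^n$, and $\mathbf X$ is the vector group $V=\K\otimes_\Z X$. Its stabilizers are finite, hence trivial. Finally, $W$ normalizes $V$, so it acts on $\Spec\La$ by affine maps and has a fixed point. We take this point as the origin.
\end{proof}

From now on we write $X$ additively. It acts on $L=\K(V)$ by $\mu(b)(\la)=b(\la-\mu)$. The group $W$ acts by conjugation on the domain $L*X=\bigoplus_{\mu\in X}Lu_\mu$, and $x\mapsto xe$ is an isomorphism $(L*X)^W\to e(L*G)e$. So we may regard $B$ as a subalgebra of $(L*X)^W$.

Since $X\cap W=1$, distinct elements of $X$ have distinct restrictions to $K$. Hence $LB$ is a sum of eigenlines $Lu_\mu$ for the right action of $K$. The set $\CM$ of those $\mu$ that occur is the intersection of $X$ with the image of $\Supp B$ in $G$. It is thus a $W$-stable submonoid which generates $X$. By Galois descent,
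\begin{equation}\label{eq:descent}
B=(L*\CM)^W,\qquad L\otimes_KB\cong L*\CM\cong B\otimes_KL.
\end{equation}

\subsection{Removing the cocycle}

A priori, $L*X$ is twisted by a class in $H^2(X,L^\times)$. We first remove its divisorial part by a growth estimate, and then its scalar part by passing to symbols.

\begin{Lemma}\label{lem:divisor}
The elements $u_\mu$ can be rescaled so that $u_\mu u_\nu\in\K^\times u_{\mu+\nu}$ for all $\mu,\nu\in X$.
\end{Lemma}

\begin{proof}
We may assume $n\ge2$, since $H^2(\Z,-)=0$. In view of the exact sequence $1\to\K^\times\to L^\times\to\Div V\to0$, we must show that the class vanishes in
\[
H^2(X,\Div V)=\bigoplus_OH^2(X,\Z[O]),
\]
where $O$ runs over the $X$-orbits of prime divisors. Let $X_O$ be the stabilizer of a member of $O$. By Poincar\'e duality and Shapiro's lemma, the map $H^2(X,\Z[O])\to H^2(X,\Z)$ induced by the augmentation is the natural map $\bigwedge^{n-2}X_O\to\bigwedge^{n-2}X$, which is injective. So it is enough to prove that the alternating bilinear form
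\[
\omega_O(\mu,\nu)=\ord_O(u_\mu u_\nu u_\mu^{-1}u_\nu^{-1}),\qquad\text{where }\ord_O=\sum_{D\in O}\ord_D,
\]
is zero for every $O$.

Choose a translation-invariant total order on $X$. Taking leading terms in $L*X$ is multiplicative, and the leading terms of a finite-dimensional subspace span a space of the same dimension. So the algebra $A'$ generated by the leading terms of elements of $A$ contains $\Ga$ and has $\GK A'\le2n$. By \eqref{eq:descent}, each $W$-orbit in $\CM$ supports a nonzero element of $A$, so its maximum is the degree of a leading term. These maxima span $\mathbb Q\otimes X$, since otherwise finitely many proper subspaces would cover $\CM$. Thus $A'$ contains nonzero homogeneous elements $y_1,\dots,y_n$ of linearly independent degrees.

Suppose $\omega_O\ne0$. After reindexing, $y_1y_2=cy_2y_1$ with $c\in L^\times$ and $\ord_Oc<0$. Pass from $y_2^my_1^m$ to $y_1^my_2^m$ by $m^2$ adjacent swaps. The words obtained are $f_jy_2^my_1^m$ for $0\le j\le m^2$, where $f_0=1$ and each $f_j/f_{j-1}$ is a translate of $c$. Put
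\[
h_j=\sum_{D\in O}\max_{i\le j}\,(-\ord_Df_i).
\]
Then $h_0=0$ and $h_{m^2}\ge m^2$. Also $h_j-h_{j-1}\le\ell$, where $\ell$ is the total order of the poles of $c$ along $O$. So for at least $m^2/\ell$ indices $j$ there is a $D\in O$ with $\ord_Df_j<\ord_Df_i$ for all $i<j$.

Let $\Ga_m$ be the span of the monomials of degree at most $m$ in a fixed finite generating set of $\Ga$. Since $\La$ is integral over $\Ga$, some $n-1$ of the generators are algebraically independent on $D$. Hence, for each index $j$ as above, $\Ga_mf_j$ has dimension at least $\binom{m+n-1}{n-1}$ modulo $\sum_{i<j}\La f_i$. It follows that $\sum_j\Ga_mf_jy_2^my_1^m$ has dimension at least a positive constant times $m^{n+1}$.

Multiply this space on the right by the $m^n$ elements $y_1^{a_1}\cdots y_n^{a_n}$ with $0\le a_i<m$. The results lie in distinct degrees and are spanned by words of length at most $(n+3)m$. So $\GK A'\ge2n+1$, a contradiction.
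\end{proof}

\begin{Lemma}\label{lem:commute}
With the rescaling of Lemma \ref{lem:divisor}, the elements $u_\mu$ commute.
\end{Lemma}

\begin{proof}
We have $u_\mu u_\nu=q(\mu,\nu)u_\nu u_\mu$ for a bicharacter $q:X\times X\to\K^\times$. It suffices to show that $q=1$ on $\CM\times\CM$.

By \eqref{eq:descent}, $L*\CM=\bigoplus_iLe_i$. Filter this space by $v(\sum b_ie_i)=\max(v(b_i)+\deg e_i)$. By \eqref{eq:orth}, the associated graded space is $\gr L\otimes_{\gr K}\gr B$. This is a commutative ring, and it is a domain by Definition \ref{def:qis}(iii). For $b\in L$, $y\in L*\CM$ and $x\in B$, the symbol of $byx$ is therefore $\bar b\,\bar y\,\bar x$.

Now let $\mu\in\CM$ and $0\ne y=\sum b_ie_i\in L*\CM$. Then $u_\mu y=\sum_i\mu(b_i)u_\mu e_i$, and $\mu(b_i)$ has the same symbol as $b_i$ by the definition of $X$. The terms of highest degree add up to $\bar u_\mu\bar y\ne0$, which is thus the symbol of $u_\mu y$. So for $\mu,\nu\in\CM$, the elements $u_\mu u_\nu$ and $u_\nu u_\mu$ have the same symbol, and $q(\mu,\nu)=1$.
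\end{proof}

\subsection{Recognition of Galois orders}

Following \cite{FO10}, an action of $W$ on a skew group algebra $L\rtimes X=\bigoplus_\mu Lt^\mu$ is \emph{monomial} if $w(bt^\mu)=\alpha_{w,\mu}\,w(b)\,t^{w\mu}$ with $\alpha_{w,\mu}\in L^\times$. Let $\mathcal K=(L\rtimes\CM)^W$, where distinct elements of $\CM$ have distinct restrictions to $K$. A subalgebra $A\subset\mathcal K$, finitely generated over $\Ga$, is a \emph{Galois order} if $KA=AK=\mathcal K$ and $A$ meets each finite-dimensional left (right) $K$-subspace in a finitely generated left (right) $\Ga$-module.

\begin{Theorem}\label{thm:Galois}
Let $(A,\Ga)$ be a quantized integrable system of rank $n$ in which $\Ga$ is a reduced Harish-Chandra subalgebra. Then there are a lattice $X\cong\Z^n$, a finite group $W\subset\GL(X)$, and a $W$-stable submonoid $\CM$ generating $X$, such that the following hold for $V=\K\otimes_\Z X$.
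\begin{enumerate}[{\rm (i)}]
\item The normalization of $\Ga$ is $\K[V]^W$. If $\Ga$ is regular, then $W$ is a Weyl group.
\item For a monomial action of $W$ on $\K(V)\rtimes X$, the algebra $A$ is a Galois order in $(\K(V)\rtimes\CM)^W$.
\item $Q(A)$ is the fixed ring of an action of $W$ on the quotient division ring of the $n$-th Weyl algebra.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) By Lemma \ref{lem:lattice}, the normalization is $\La^W=\K[V]^W$. If it is regular, then $W$ is generated by reflections, by the Chevalley-Shephard-Todd theorem. A finite reflection group preserving a lattice is a Weyl group.

(ii) By Lemma \ref{lem:commute}, the elements $u_\mu$ attached to a basis of $X$ commute. So $L*X\cong L\rtimes X$, and conjugation by $W$ is a monomial action. By \eqref{eq:descent}, $KA=AK=(L\rtimes\CM)^W$. The intersection of $A$ with a finite-dimensional left or right $K$-subspace lies in the $\Ga$-span of finitely many $e_i$. It is finitely generated because $\Ga$ is noetherian.

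(iii) The algebras $L\rtimes\CM$ and $L\rtimes X$ have the same quotient division ring. The latter is a localization of the $n$-th Weyl algebra. For a finite group acting on an Ore domain in characteristic zero, taking invariants commutes with forming the quotient division ring. Now use \eqref{eq:descent}.
\end{proof}

\begin{Remark}
Reducedness is necessary for (ii), because $(L\rtimes\CM)^W$ is a semisimple $K$-bimodule. It fails, for instance, for $\K[x]$ in the first Weyl algebra, which belongs to the differential part of Theorem \ref{thm:main}.
\end{Remark}

\section{Harish-Chandra modules}\label{sec:HC}

We keep the hypotheses and notation of Theorem \ref{thm:Galois}. For an $A$-module $M$ and a maximal ideal $\Fm\subset\Ga$, let $M^\Fm$ be the space of vectors killed by a power of $\Fm$. The module $M$ is a \emph{Harish-Chandra module} if $M=\bigoplus_\Fm M^\Fm$. Let $\Irr(A,\Fm)$ be the set of isomorphism classes of simple Harish-Chandra modules with $M^\Fm\ne0$. For $\la\in V$, let $\Fm_\la$ be the maximal ideal of $\Ga$ below $\la$. Every maximal ideal of $\Ga$ has this form.

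\begin{Theorem}\label{thm:fibers}
For every $\la\in V$, the set $\Irr(A,\Fm_\la)$ is finite and non-empty. For every maximal ideal $\Fm\subset\Ga$,
\[
\sum_{[M]\in\Irr(A,\Fm_\la)}\dim M^\Fm\ \le\ \dim(A/A\Fm_\la)^\Fm\ =\ \#\{\mu\in\CM\mid\Fm_{\la+\mu}=\Fm\}.
\]
The right hand side is finite, and is at most $\#W$ if $\Ga$ is normal.
\end{Theorem}

\begin{proof}
Let $\hat\La$ be the completion of $\La$ at $\la$, with fraction field $\hat L$. The module $P=A\otimes_\Ga\hat\La$ is free over $\hat\La$, and is a union of finitely generated $\hat\La$-submodules which are stable under the left action of $\Ga$. Since $\hat\La$ is complete local, $P=\bigoplus_\Fm P_\Fm$, where $\Fm$ acts topologically nilpotently on the part of each such submodule lying in $P_\Fm$. Each $P_\Fm$ is projective, hence free. Its reduction modulo the maximal ideal of $\hat\La$ is $(A/A\Fm_\la)^\Fm$.

By \eqref{eq:descent}, $P\otimes_{\hat\La}\hat L=\bigoplus_{\mu\in\CM}t^\mu\hat L$. An element $\ga\in\Ga$ acts on $t^\mu\hat L$ by the function $\ga(\,\cdot+\mu)$. These characters of $\Ga$ are distinct, so each line lies in $P_\Fm\otimes_{\hat\La}\hat L$ for exactly one $\Fm$. For that $\Fm$, the eigenvalues of its elements vanish at $\la$, which means that $\Fm=\Fm_{\la+\mu}$. Computing the rank of $P_\Fm$ gives the equality. Only finitely many points of $V$ lie over $\Fm$, and they form one $W$-orbit when $\Ga$ is normal.

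Each member of $\Irr(A,\Fm_\la)$ is a quotient of the Harish-Chandra module $A/A\Fm_\la$. Hence so is any finite direct sum of distinct members. This gives the inequality, and taking $\Fm=\Fm_\la$ gives finiteness. Lastly, $A/A\Fm_\la$ is nonzero and cyclic, so it has a simple quotient. The image of $1$ in this quotient is a nonzero vector killed by $\Fm_\la$.
\end{proof}

\end{document}
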